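# The Tail Index of the Kronecker Covariance Maximum Likelihood Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract**—The maximum likelihood estimator (MLE) of a Kronecker product covariance matrix has no closed form in general. The sample sizes at which it exists are known, but it has not been known when it has a mean, a variance or a finite risk. We determine exactly which moments of the estimated covariance and precision matrices are finite. The result covers real and complex $p\times q$ data at every sample size $n$ for which the MLE is almost surely unique. Unlike the sample covariance matrix, the Kronecker MLE has a power-law tail at every sample size. Its tail index is given by an explicit minimum that depends on $\gcd(p,q)$ and need not be an integer. For example, for real $p\times p$ data with $p\ge5$, the covariance MLE has a finite moment of order $\alpha>0$ if and only if $4\alpha<(n-2)(4p-5)$. The main tool is a bound on the joint distribution of the eigenvalue exponents of the two dependent factors of the MLE. We also classify all the cases in which the MLE is almost surely unique but has no mean.

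## I. Introduction

Many data sets consist of a few independent copies of a matrix. Examples are sensors by times in brain imaging, sites by dates in environmental monitoring, and receive by transmit antennas in wireless channel measurements. The matrix normal model describes such data by a covariance matrix that is the Kronecker product of a $p\times p$ row factor and a $q\times q$ column factor. The standard estimator is the MLE, which is computed by alternating between the two factors [1], [2].

The existence of this estimator is well understood. After partial results in [3]–[6], Derksen and Makam [7] found all the triples $(p,q,n)$ for which it exists and is unique with probability one. Its large-sample behavior is studied in [2], [8]. Franks, Oliveira, Ramachandran and Walter [9] proved nearly optimal error bounds that hold with high probability; see [10] for recent progress on tensors. At a fixed sample size, however, the bounds of [9] leave an event of fixed probability on which the estimator is not controlled. They therefore do not show that any moment is finite. Explicit formulas for the MLE are available only in special dimensions [11], and its risk has been evaluated by simulation [12].

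For an unstructured covariance matrix the corresponding facts are classical. The sample covariance matrix of $n$ real observations in dimension $q$ has all moments, and its inverse has a mean exactly when $n\ge q+2$ [13]. To our knowledge, the same questions have remained open for the Kronecker MLE. Does it have all moments once $n$ is large? How many observations are needed before its bias and its mean squared error are defined?

This paper answers these questions. Let $2\le p\le q$, and call $\gamma$ the *tail index* of an estimator if its moment of order $\alpha>0$ is finite exactly when $\alpha<\gamma/2$ for real data, or $\alpha<\gamma$ for complex data. Theorem 3 gives the tail indices $\gamma_\Sigma$ and $\gamma_\Theta$ of the covariance and precision MLEs whenever the MLE is almost surely unique. Its consequences include the following.

- The index $\gamma_\Sigma$ is always finite. No sample size gives the covariance MLE all of its moments.
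- The two indices are related by $\gamma_\Theta=\min\{\gamma_\Sigma,\,np-q+1\}$.
- The index depends on the arithmetic of the dimensions. For $p\ge5$, $\gamma_\Sigma$ equals $(n-2)(2p-\frac52)$ when $q=p$, but only $(n-2)p+1$ when $q=p+1$.
- There are arbitrarily large arrays for which the MLE is almost surely unique but has no mean. Corollary 2 lists all of them. One further observation always gives a finite mean.

Describing eigenvalues by their exponents and then minimizing a piecewise linear rate is the method of Zheng and Tse [14]. Here no eigenvalue density is available, and it is replaced by an averaging argument over eigenvectors. The dimension counts for generic matrix tuples are standard in the theory of quiver representations [15], [16], and related codimension estimates appear in [17]. We also use the convexity argument of Kempf and Ness [18], as in [9], together with the idea of a transversal slice [19]. The substitution $q\mapsto np-q$ in Section V is the castling transform (cf. [20]). All the facts needed from these sources are proved below, except for Theorem 1, which is quoted from [7].

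Section II describes the model and bounds the joint distribution of the eigenvalue exponents. Section III proves matching upper and lower bounds on the tails. Section IV evaluates the index for several classes of arrays, and Section V decides when the mean exists. Section VI concludes the paper. The longer proofs are in the appendices.

*Notation:* $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and $\beta=1$ or $2$ accordingly. Dimensions are over $\mathbb F$, and "unitary" means orthogonal if $\mathbb F=\mathbb R$. A *tuple of size $(k,j)$* is a list $X=(X_1,\dots,X_n)$ of $k\times j$ matrices. Products such as $PXR$ and submatrices are formed for all $X_t$ simultaneously. Tuples carry the Frobenius inner product and norm. $A\otimes B$ denotes the operator $Y\mapsto AYB$, and $x^+=\max\{x,0\}$. An empty minimum is $\infty$. The positive constants $c$ and $C$ depend only on $p,q,n,\mathbb F$ and may change from line to line.

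## II. Model and Preliminaries

We observe a tuple $X$ of size $(p,q)$ whose members are independent centered Gaussian matrices, circularly symmetric if $\mathbb F=\mathbb C$. Their precision operator is $A_0\otimes B_0$. The MLE $\hat\Theta(X)=A\otimes B$ minimizes
$$\sum_t\operatorname{tr}(AX_tBX_t^*)-nq\log\det A-np\log\det B\tag{1}$$
over positive definite $A$ and $B$. We call $X$ *regular* if there is exactly one minimizing product $A\otimes B$. We then set
$$\hat\Sigma=\hat\Theta^{-1},\qquad\Lambda_\Theta=\lambda_{\max}(\hat\Theta),\qquad\Lambda_\Sigma=\lambda_{\max}(\hat\Sigma).$$
If $\mathcal T$ is the operator $Y\mapsto PYR$ with $P,R$ invertible, then $\mathcal TX$ is regular exactly when $X$ is, and
$$\hat\Theta(X)=\mathcal T^*\,\hat\Theta(\mathcal TX)\,\mathcal T.\tag{2}$$
The tail indices therefore do not depend on $A_0$ and $B_0$, and we take both to be identity matrices.

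The likelihood equations state that $W=A^{1/2}XB^{1/2}$ satisfies
$$\sum_tW_tW_t^*=nq\,I_p,\qquad\sum_tW_t^*W_t=np\,I_q.\tag{3}$$
A tuple satisfying (3) is called *balanced*. Each of its rows has squared norm $nq$, and each column has squared norm $np$. Subtracting the last $q-l$ columns from the first $k$ rows gives
$$\|W_{\le k,\le l}\|^2-\|W_{>k,>l}\|^2=n\,\varphi(k,l),\qquad\varphi(k,l)=kq+lp-pq.\tag{4}$$

Throughout the paper,
$$\Delta=npq-p^2-q^2,\quad r=np-q,\quad g=\gcd(p,q),\quad p_0=p/g,\quad q_0=q/g.$$

**Theorem 1** (Derksen and Makam [7]). *Let $p,q\ge1$. If $\Delta>0$, then $X$ is almost surely regular. If $\Delta\in\{0,-g^2\}$, then an MLE exists almost surely, and it is almost surely unique if and only if $g=1$. In all other cases no MLE exists.*

The case $p=1$ is the classical one, and $\Delta=0$ forces $p=q$. Up to transposition, the remaining cases with an almost surely unique MLE are thus
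$$2\le p\le q,\qquad\Delta>0\ \text{ or }\ \Delta=-1.\tag{5}$$
We assume (5) from now on. Since $qr=\Delta+p^2$, we have $r\ge1$ and $n\ge2$.

For pairs $v=(k,j)$ and $v'=(k',j')$ of nonnegative integers, define
$$\theta(v)=qk-pj,\qquad\chi(v,v')=nkj'-kk'-jj'.$$

**Lemma 1.** *Let $v$ and $v'$ be nonzero, with $v\le(p,q)$ componentwise and $v\ne(p,q)$. If $\theta(v)\ge0\ge\theta(v')$, then $\chi(v,v')>0$.*

*Proof:* The hypotheses give $k,j'\ge1$, and
$$pq\,\chi(v,v')=qj'\theta(v)-pk\,\theta(v')+\Delta kj'.$$
This is positive if $\Delta>0$. If $\Delta=-1$, then $g=1$ and $p<q$. Hence $\theta(v)\ge1$, and the right side is at least $j'(q-k)>0$. ∎

The following function governs the tails:
$$Q(k,l)=nkl-k(p-k)-l(q-l)=l\,(nk-q+l)-k(p-k).\tag{6}$$
It equals $\chi((k,q-l),(p-k,l))$, so it is positive where $\varphi>0$. In that region $l>q(p-k)/p$ and $nk-q+l>rk/p$. Thus $Q$ is strictly increasing there in $l$, and by symmetry also in $k$.

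### A. Joint distribution of the eigenvalue exponents of the two factors

Let $Z=X/\|X\|$, and write $\hat\Theta(Z)=A\otimes B$ with $\lambda_{\min}(A)=1$. With the eigenvalues in decreasing order, define the integer exponents
$$a_i=\lceil\tfrac12\log\lambda_i(A)\rceil,\qquad b_j=\lceil\tfrac12\log\lambda_j(B)\rceil.$$
A pair $(a,b)$ of nonincreasing integer vectors with $a_p=0$ is called *admissible* if
$$a_{k+1}+b_{l+1}\ge0\quad\text{whenever }k,l\ge0\text{ and }\varphi(k,l)<0.\tag{7}$$
To such a pair we attach the lattice path
$$k(\xi)=\#\{i:a_i>\xi\},\qquad l(\xi)=\#\{j:b_j>-\xi\},\qquad\xi\in\mathbb R.$$
Apart from the endpoints $(0,q)$ and $(p,0)$, the lattice points of the segment $\varphi=0$ are
$$(k_s,l_s)=(sp_0,(g-s)q_0),\qquad1\le s\le g-1.$$
Let $\mu_s$ be the length of the set of $\xi$ for which the path is at $(k_s,l_s)$. Define
$$I(a,b)=\int_{\mathbb R}Q(k(\xi),l(\xi))\,d\xi+\frac{\Delta}{g^2}\sum_{1\le\sigma<\sigma'\le g}\ \max_{\sigma\le s<\sigma'}\mu_s.\tag{8}$$

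**Theorem 2.** *The exponents of every regular $Z$ are admissible. Each admissible pair $(a,b)$ occurs with probability at most $Ce^{-\beta I(a,b)}$.*

*Proof:* See Appendix A. ∎

## III. The Tail Index of the Kronecker MLE

Define
$$\tau(2)=2,\qquad\tau(4)=\tfrac{16}3,\qquad\tau(g)=2g-\tfrac52\quad\text{for }g=3\text{ and }g\ge5.$$
Let
$$\gamma_1=\min\{Q(k,l):1\le k<p,\ 1\le l<q,\ \varphi(k,l)>0\},\tag{9}$$
$$\gamma_2=\frac{\Delta\,\tau(g)}{g^2}\ \text{ if }g\ge2,\qquad\gamma_2=\infty\ \text{ if }g=1.\tag{10}$$
We show that the tail indices are
$$\gamma_\Sigma=\min\{\gamma_1,\gamma_2\},\qquad\gamma_\Theta=\min\{\gamma_1,\gamma_2,r+1\}.\tag{11}$$
Both numbers are finite, since $(p-1,q-1)$ is feasible in (9) unless $p=q=2$.

### A. An upper bound on the tails

The contribution of the points $(k_s,l_s)$ to (8) is controlled by the next lemma.

**Lemma 2.** *For $g\ge2$ and $\mu_1,\dots,\mu_{g-1}\ge0$,*
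$$\sum_ss(g-s)\mu_s+\sum_{\sigma<\sigma'}\max_{\sigma\le s<\sigma'}\mu_s\ \ge\ \tau(g)\sum_s\mu_s.$$
*Moreover, there are $m\ge1$ and positive integers $g_0,\dots,g_m$ with sum $g$ such that*
$$\sum_{x<y}(1+y-x)g_xg_y=m\,\tau(g).\tag{12}$$

*Proof:* See Appendix B. ∎

Let $(a,b)$ be admissible, let $\xi\notin\mathbb Z$, and put $(k,l)=(k(\xi),l(\xi))$. If $\varphi(k,l)<0$, then $a_{k+1}<\xi$ and $b_{l+1}<-\xi$, which contradicts (7). So there are three possibilities:

- $(k,l)$ is an endpoint, and $Q=0$;
- $(k,l)=(k_s,l_s)$, and $Q=\Delta s(g-s)/g^2$;
- $\varphi(k,l)>0$, and $Q>0$.

Lemma 2 now gives
$$I(a,b)\ge\int_{\{\varphi>0\}}Q\,d\xi+\gamma_2\sum_s\mu_s,$$
where the last term is absent if $g=1$.

The set on which $k(\xi)<p$ and $l(\xi)<q$ has length $(-a_p-b_q)^+$. The set on which $k(\xi)\ge1$ and $l(\xi)\ge1$ has length $a_1+b_1$. On both sets the path avoids the endpoints. Among the points with $\varphi>0$ and with $k=p$ or $l=q$, the least value of $Q$ is $\min\{Q(p,1),Q(1,q)\}=r+1$. Therefore
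$$I(a,b)\ge\gamma_\Sigma\,(-a_p-b_q),\qquad I(a,b)\ge\gamma_\Theta\,(a_1+b_1).\tag{13}$$

Condition (7) at $(p-1,0)$ and $(0,q-1)$ gives $b_1\ge0$ and $a_1+b_q\ge0$. Hence every coordinate of $(a,b)$ is at most $a_1+b_1$ in absolute value. By (13), at most $C(1+T)^{p+q-1}$ admissible pairs have $I\le T$. Summing Theorem 2 over unit intervals of $I$ yields
$$\Pr\{I\ge T\}\le C(1+T)^{p+q-1}e^{-\beta T},\qquad T\ge0.$$
We have $\Lambda_\Theta(Z)\le e^{2(a_1+b_1)}$ and $\Lambda_\Sigma(Z)\le e^{4-2(a_p+b_q)}$. So for either choice of the subscript, and all $z>0$,
$$\Pr\{\Lambda(Z)>z\}\le Cz^{-\beta\gamma/2}\log^{p+q-1}(2+z).\tag{14}$$

Finally, $\|X\|$ is independent of $Z$, and
$$\Lambda_\Sigma(X)=\|X\|^2\Lambda_\Sigma(Z),\qquad\Lambda_\Theta(X)=\|X\|^{-2}\Lambda_\Theta(Z).$$
The variable $\|X\|$ has finite moments of all orders greater than $-\beta npq$, and $\gamma_\Theta\le r+1<npq$. Conditioning on $\|X\|$ therefore shows that (14) also holds with $X$ in place of $Z$.

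### B. A lower bound on the tails via nearly block triangular samples

Regard the members of a tuple $M$ as maps acting on row vectors. A *subtuple* of $M$ is a pair of subspaces $(U,U')$ with $UM_t\subseteq U'$ for all $t$. Its size is $(\dim U,\dim U')$. Let
$$\operatorname{Hom}(M,N)=\{(S,T):SN=MT\}.$$
The kernel of such a homomorphism is a subtuple of $M$, and its image is a subtuple of $N$. It is an isomorphism if $S$ and $T$ are invertible. A tuple is *stable* if its size has $\theta=0$ and the size of every proper nonzero subtuple has $\theta<0$.

**Lemma 3.**

1. *Let $\varphi(k,l)>0$. Then $\operatorname{Hom}(M,N)=0$ for almost all $M$ of size $(k,q-l)$ and $N$ of size $(p-k,l)$.*
2. *Let $g\ge2$, and let $g_0,\dots,g_m$ be positive integers with sum $g$. There is a balanced tuple $M=\operatorname{diag}(M^0,\dots,M^m)$, with $M^x$ of size $g_x(p_0,q_0)$, such that $\operatorname{Hom}(M^x,M^y)=0$ for $x\ne y$. Moreover, the only Hermitian pairs in $\operatorname{Hom}(M^x,M^x)$ are the real multiples of $(I,I)$.*

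Let $M=\operatorname{diag}(M^0,\dots,M^m)$ have size $(p,q)$ and blocks of sizes $v_0,\dots,v_m$. Write $Y^{xy}$ for the corresponding blocks of any tuple $Y$. For $x\ne y$, let $\mathcal N^{xy}$ be the orthogonal complement of $\{SM^y-M^xT\}$ in the space of $(x,y)$ blocks. If $\operatorname{Hom}(M^x,M^y)=0$, then
$$\dim\mathcal N^{xy}=\chi(v_x,v_y).\tag{15}$$
Let $\mathcal S$ be the linear space of tuples $Y$ with $Y^{xy}\in\mathcal N^{xy}$ for all $x<y$.

**Lemma 4.** *Suppose that $\operatorname{Hom}(M^x,M^y)=0$ for $x<y$, and let $\Lambda$ be $\Lambda_\Sigma$ or $\Lambda_\Theta$. There is a neighborhood $\mathcal U$ of $M$ in $\mathcal S$ with the following property. If $\mathcal E\subseteq\mathcal U$ is measurable and $\Lambda(Y)\ge z>0$ for every regular $Y\in\mathcal E$, then*
$$\Pr\{\Lambda(X)>cz\}\ge c\operatorname{vol}_{\mathcal S}(\mathcal E).$$

Here and in Lemma 6 the constants may depend on $M$, which is fixed once $p,q,n,\mathbb F$ are given.

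**Lemma 5.** *Let $Y$ be regular.*

1. *If $\varphi(k,l)>0$ and some $k\times l$ block of $Y$ has norm at most $\varepsilon$, then $\Lambda_\Theta(Y)\ge\varepsilon^{-2}$.*
2. *If $\sum_tY_tY_t^*\succeq\kappa I$ and $\sum_tY_t^*Y_t\succeq\kappa I$ with $\kappa>0$, then $\Lambda_\Sigma(Y)\ge\kappa^2\Lambda_\Theta(Y)/(n^2pq)$.*

Lemmas 3–5 are proved in Appendix C.

*1) The exponents $\gamma_1$ and $r+1$.* Let $\varphi(k,l)>0$. Take $M^0$ and $M^1$ of sizes $(k,q-l)$ and $(p-k,l)$ as in part 1 of Lemma 3; a block with no rows is allowed. By (15), the set $\{Y\in\mathcal U:\|Y^{01}\|\le\varepsilon\}$ has volume at least $c\varepsilon^{\beta Q(k,l)}$ for $0<\varepsilon\le1$. Lemmas 4 and 5 give
$$\Pr\{\Lambda_\Theta>c\varepsilon^{-2}\}\ge c\varepsilon^{\beta Q(k,l)}.\tag{16}$$
Taking $(k,l)=(p,1)$, or a minimizer in (9), gives the exponents $r+1$ and $\gamma_1$ for $\Lambda_\Theta$.

Now let $(k,l)$ be a minimizer in (9). Then $l\le n(p-k)$. Otherwise $l-1\ge n(p-k)>q(p-k)/p$, so $(k,l-1)$ would be feasible and have a smaller $Q$. Likewise $k\le n(q-l)$. The condition $\varphi>0$ also gives $q-l<nk$ and $p-k<nl$.

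Thus neither dimension of $M^0$ or $M^1$ exceeds $n$ times the other. For a generic choice of these blocks, both $\sum M_tM_t^*$ and $\sum M_t^*M_t$ are then positive definite. After shrinking $\mathcal U$, part 2 of Lemma 5 applies on $\mathcal U$ with a fixed $\kappa$. Hence (16) holds for $\Lambda_\Sigma$ as well, with $Q(k,l)=\gamma_1$.

*2) The exponent $\gamma_2$.* Let $g\ge2$. Choose $g_0,\dots,g_m$ as in (12) and $M$ as in part 2 of Lemma 3. By (15), $\dim\mathcal N^{xy}=g_xg_y\Delta/g^2>0$. Fix a tuple $F$ such that $F^{xy}$ is a unit vector in $\mathcal N^{xy}$ when $|x-y|=1$, and is zero otherwise.

**Lemma 6.** *There is $\eta\in(0,1)$ with the following property. Let $M'$ be block diagonal, and let $\|M'-M\|\le\eta$, $\|E-F\|\le\eta$ and $0<\varepsilon\le\eta$. If $G=M'+\varepsilon E$ is regular, then $cI\preceq\hat\Theta(G)\preceq CI$.*

*Proof:* See Appendix D. ∎

Fix a small $\delta\in(0,\eta]$ and put $\delta'=\delta\eta/(m+1)$. For $0<\varepsilon\le1$, let $\mathcal E_\varepsilon$ consist of the tuples $Y\in\mathcal S$ with
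$$\begin{aligned}\|Y^{xx}-M^x\|&\le\delta',\\ \|Y^{xy}-\delta F^{xy}\|&\le\delta'\quad(x>y),\\ \|\varepsilon^{-(1+y-x)}Y^{xy}-\delta F^{xy}\|&\le\delta'\quad(x<y).\end{aligned}$$
If $\delta$ is small enough, then $\mathcal E_\varepsilon\subseteq\mathcal U$ for every $\varepsilon$. By (12) and (15), the volume of $\mathcal E_\varepsilon$ is a constant times $\varepsilon^{\beta m\gamma_2}$.

Let $\mathcal T$ multiply block row $x$ by $\varepsilon^x$ and block column $y$ by $\varepsilon^{-y}$. For $Y\in\mathcal E_\varepsilon$ we have $\mathcal TY=M'+\delta\varepsilon E$, where $M'$ is the block diagonal part of $Y$ and
$$E^{xx}=0,\qquad E^{xy}=\varepsilon^{x-y-1}Y^{xy}/\delta\quad(x\ne y).$$
Each block of $E-F$ has norm at most $\eta/(m+1)$. Lemma 6 therefore applies to $\mathcal TY$ whenever $Y$ is regular. The extreme eigenvalues of $\mathcal T$ are $\varepsilon^{m}$ and $\varepsilon^{-m}$. By (2), both $\Lambda_\Theta(Y)$ and $\Lambda_\Sigma(Y)$ are at least $c\varepsilon^{-2m}$. For either of them, Lemma 4 gives
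$$\Pr\{\Lambda>c\varepsilon^{-2m}\}\ge c\varepsilon^{\beta m\gamma_2}.\tag{17}$$

### C. The tail index as the solution of an optimization problem

Combining (14), (16) and (17) proves the main result.

**Theorem 3.** *Assume (5), and define $\gamma_\Sigma$ and $\gamma_\Theta$ by (9)–(11). Let $(\Lambda,\gamma)$ be $(\Lambda_\Sigma,\gamma_\Sigma)$ or $(\Lambda_\Theta,\gamma_\Theta)$. Then, for all $z\ge2$,*
$$c\,z^{-\beta\gamma/2}\le\Pr\{\Lambda>z\}\le C\,z^{-\beta\gamma/2}(\log z)^{p+q-1}.$$

Integrating these bounds gives the moments, including those of critical order.

**Corollary 1.** *For $\alpha>0$, any matrix norm and any true Kronecker covariance,*
$$\mathbb E\|\hat\Sigma\|^\alpha<\infty\iff\alpha<\frac{\beta\gamma_\Sigma}2,\qquad\mathbb E\|\hat\Theta\|^\alpha<\infty\iff\alpha<\frac{\beta\gamma_\Theta}2.$$

*Remark 1:* The mean squared error of $\hat\Sigma$ is finite exactly when $\beta\gamma_\Sigma>4$. Theorem 3 also shows that $\log\det\hat\Sigma$ is integrable. Hence the risk under Stein's loss $\operatorname{tr}\hat\Sigma-\log\det\hat\Sigma-pq$ is finite exactly when $\beta\gamma_\Sigma>2$. If an unknown mean matrix is also estimated, all the results hold with $n-1$ in place of $n$.

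*Remark 2:* The lower bounds use only a bounded set of samples, and the upper bound is unaffected by rescaling. So the same indices hold for every density that is bounded below on compact sets and bounded above by a multiple of an isotropic Gaussian density. This includes nondegenerate Gaussian data whose covariance is not a Kronecker product.

## IV. Closed Form Expressions for a Few Classes of Arrays

Since $Q$ increases with $l$, only the smallest $l$ with $\varphi(k,l)>0$ matters. This value is $\lfloor q(p-k)/p\rfloor+1$, and by (6) the corresponding value of $Q$ is
$$Q_k=\Big(\Big\lfloor\frac{q(p-k)}p\Big\rfloor+1\Big)\Big(\Big\lfloor\frac{rk}p\Big\rfloor+1\Big)-k(p-k).\tag{18}$$
If $p<q$, this $l$ is less than $q$ for all $k\ge1$, so $\gamma_1=\min_{1\le k<p}Q_k$. If $p=q$, the value $k=1$ must be omitted.

**Theorem 4.** *Assume (5).*

1. *If $q=p$, then $\gamma_\Sigma=(n-2)\tau(p)$.*
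2. *If $q=p+1$, then $\gamma_\Sigma=\gamma_\Theta=(n-2)p+1$.*
3. *If $q=hp$ for an integer $h\ge2$, and $\Delta_0=h(n-h)-1$, then*
$$\gamma_\Sigma=\min\big\{\Delta_0\tau(p),\ \ \Delta_0(p-1)+n+1+(p-2)\min\{h,n-h\}\big\}.$$

*Proof:* In the first case $\gamma_2=(n-2)\tau(p)$ and $Q_k=(n-2)k(p+1-k)+p+1$. For $2\le k<p$ this exceeds $(n-2)(2p-2)\ge\gamma_2$.

In the second case $g=1$ and $Q_k=(n-2)k(p+1-k)+k$. This is least at $k=1$, and $r+1=(n-1)p\ge Q_1$.

In the third case $\Delta/g^2=\Delta_0>0$ and
$$Q_k=\Delta_0k(p-k)+h(p-k)+(n-h)k+1.$$
This is concave in $k$, so the minimum is at $k=1$ or $k=p-1$. ∎

*Example 1:* The table lists some values. For real data, a mean requires an index above 2 and a variance requires an index above 4.

| $(p,q,n)$ | $\gamma_\Sigma$ | $\gamma_\Theta$ |
|---|---|---|
| $(p,p+1,2)$ | $1$ | $1$ |
| $(2,2,3)$ | $2$ | $2$ |
| $(2,7,4)$ | $3$ | $2$ |
| $(3,3,3)$ | $7/2$ | $7/2$ |
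| $(4,4,3)$ | $16/3$ | $16/3$ |
| $(10,10,5)$ | $105/2$ | $41$ |
| $(10,11,5)$ | $31$ | $31$ |

## V. Existence of the Mean

Define an integer sequence by
$$d_0=q,\qquad d_1=p,\qquad d_{i+1}=nd_i-d_{i-1}.$$
Thus $d_2=r$. Let $d_{\min}$ be the least nonnegative term of this sequence.

**Theorem 5.** *Assume (5). If $r\ge p$, then $\gamma_\Sigma\ge\gamma_\Theta\ge p$. If $r<p$, then $\gamma_\Theta=\min\{d_{\min}+1,\gamma_2\}$.*

**Corollary 2.** *Assume (5).*

1. *For real data, $\hat\Theta$ has no mean exactly when $(g,\Delta)=(2,4)$ or $d_i\in\{0,1\}$ for some $i\ge2$.*
2. *For real data, $\hat\Sigma$ has no mean exactly when $(g,\Delta)=(2,4)$ or $d_i\in\{0,1\}$ for some $i\ge3$.*
3. *For complex data, both means exist if $\Delta>0$, and neither exists if $\Delta=-1$.*
4. *If the MLE is already almost surely unique with $n-1$ observations, then both means exist with $n$ observations.*

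*Proof:* Theorem 5 and Corollary 2 are proved in Appendix E. ∎

*Example 2:* For three real $34\times89$ observations the MLE is almost surely unique, since $\Delta=1$. The sequence is $89,34,13,5,2,1,1,\dots$, so neither $\hat\Sigma$ nor $\hat\Theta$ has a mean. With four observations $r=47\ge p$, and both have all moments of order below 17.

## VI. Conclusion

The finite moments of the Kronecker covariance MLE and of its inverse are determined for every array and sample size with an almost surely unique MLE. Both tails follow a power law. They are caused either by one nearly vanishing block of the data or, when $p$ and $q$ have a common factor, by a chain of small blocks at different scales. The second mechanism produces the fractional indices. The two bounds of Theorem 3 differ by a logarithmic factor, which does not affect the moments. The exact power of the logarithm, and the tail index for arrays with three or more factors, are not determined here.

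## Appendix A: Proof of Theorem 2

Let $U$ and $V$ be unitary matrices that diagonalize $A$ and $B$, and put $Y=U^*ZV$. Then $\|Y\|=1$. The tuple with entries
$$W_{t,ij}=\sqrt{\lambda_i(A)\lambda_j(B)}\;Y_{t,ij}$$
is balanced, and the square root lies between $e^{a_i+b_j-2}$ and $e^{a_i+b_j}$. In particular,
$$\|W_{>k,>l}\|\le e^{a_{k+1}+b_{l+1}}\qquad(k<p,\ l<q).\tag{19}$$
If $\varphi(k,l)<0$, the left side is at least 1 by (4). This proves admissibility.

*Step 1: Bounds on the entries.* Suppose that $\mu_s>0$. The path can be at $(k_s,l_s)$ only if $a_{k_s+1}\le\xi\le-b_{l_s+1}$, so $a_{k_s+1}+b_{l_s+1}\le-\mu_s$. Since $\varphi(k_s,l_s)=0$, (4) and (19) give
$$\|W_{\le k_s,\le l_s}\|=\|W_{>k_s,>l_s}\|\le e^{-\mu_s}.\tag{20}$$
Also $a_i+b_j>0$ throughout the block $i\le k_s$, $j\le l_s$.

Put $\sigma_i=\lceil i/p_0\rceil$ and $\sigma'_j=g+1-\lceil j/q_0\rceil$. The position $(i,j)$ lies in this block exactly when $\sigma_i\le s<\sigma'_j$. Define
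$$\nu(\sigma,\sigma')=\max_{\sigma\le s<\sigma'}\mu_s\ \text{ for }\sigma<\sigma',\qquad\nu(\sigma,\sigma')=0\ \text{ otherwise}.$$
From $\|Y\|=1$, $\|W\|^2=npq$ and (20), we obtain
$$|Y_{t,ij}|\le Ce^{-u_{ij}},\qquad u_{ij}=(a_i+b_j)^++\nu(\sigma_i,\sigma'_j).\tag{21}$$

*Step 2: Rotations that preserve these bounds.* Define
$$D_{ii'}=(a_i-a_{i'})^++\nu(\sigma_i,\sigma_{i'}),\qquad D'_{jj'}=(b_j-b_{j'})^++\nu(\sigma'_{j'},\sigma'_j).$$
Both arrays vanish on and below the diagonal. Since $\nu(\sigma,\sigma'')\le\nu(\sigma,\sigma')+\nu(\sigma',\sigma'')$, both satisfy the triangle inequality, and
$$u_{ij}\le D_{ii'}+u_{i'j'}+D'_{jj'}.$$
Let $P$ and $R$ be unitary with $|P_{ii'}|\le2e^{-D_{ii'}}$ and $|R_{j'j}|\le2e^{-D'_{jj'}}$ for all indices. Then $PYR$ satisfies (21) with a larger constant. Let $\mathcal B$ be the set of all tuples that satisfy (21) with this larger constant.

The set of such $P$ has Haar measure at least $c\exp(-\beta\sum_{i<i'}D_{ii'})$. To see this, fix a small $\rho>0$ and consider the skew-Hermitian matrices $K$ with $|K_{ii'}|\le\rho e^{-D_{ii'}}$ for all $i,i'$. They form a set whose volume has the stated order. The triangle inequality gives $|(K^h)_{ii'}|\le(p\rho)^he^{-D_{ii'}}$ for every $h\ge0$, so $P=e^K$ satisfies the required bounds. The exponential map is a diffeomorphism near zero, which proves the claim. The same argument applies to $R^*$.

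*Step 3: Averaging.* Now let $P$ and $R$ be Haar distributed and independent of each other and of $Z$. Then $PZR$ has the same law as $Z$. By Step 2 and the invariance of Haar measure,
$$\Pr\{Z\in\mathcal B\}\ge c\,\Pr\{\text{the exponents are }(a,b)\}\,\exp\Big(-\beta\sum_{i<i'}D_{ii'}-\beta\sum_{j<j'}D'_{jj'}\Big).$$
The set $\mathcal B$ is convex and contains zero, and $Z$ is uniform on the unit sphere. Hence
$$\Pr\{Z\in\mathcal B\}\le C\operatorname{vol}(\mathcal B)\le C\exp\Big(-\beta n\sum_{i,j}u_{ij}\Big).$$

It remains to check that $n\sum u_{ij}-\sum D_{ii'}-\sum D'_{jj'}=I(a,b)$. Each $\nu(\sigma,\sigma')$ with $\sigma<\sigma'$ has total coefficient $np_0q_0-p_0^2-q_0^2=\Delta/g^2$. The other terms add up to $\int Q\,d\xi$, because
$$\sum_{i,j}(a_i+b_j)^+=\int kl\,d\xi,\quad\sum_{i<i'}(a_i-a_{i'})=\int k(p-k)\,d\xi,\quad\sum_{j<j'}(b_j-b_{j'})=\int l(q-l)\,d\xi.$$
This proves the theorem. ∎

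## Appendix B: Proof of Lemma 2

Both sides of the inequality are integrals over $y>0$ of their values at the indicator vector of $\{s:\mu_s>y\}$. So it suffices to treat the indicator of a set $S\subseteq\{1,\dots,g-1\}$ with $m\ge1$ elements. Denote the left side by $f(S)$.

The set $S$ cuts $\{1,\dots,g\}$ into intervals of lengths $g_0,\dots,g_m$. The second sum in $f(S)$ counts the pairs that lie in different intervals. It is therefore at least
$$\binom g2-\binom{g-m}2=mg-\frac{m(m+1)}2.$$
In the first sum, $s(g-s)=g-1$ for $s\in\{1,g-1\}$, and $s(g-s)\ge2(g-2)$ for all other $s$.

For $m=1$ this gives $f(S)\ge2g-2\ge\tau(g)$. For $m\ge2$ it gives
$$f(S)\ge2(g-1)+2(m-2)(g-2)+mg-\frac{m(m+1)}2=m\Big(2g-\frac52\Big)+\frac{(m-2)(2g-m-6)}2.$$
The last term vanishes if $m=2$. It is nonnegative if $g\ge5$, since $m\le g-1$. The only remaining case is $g=4$, $m=3$, where the bound equals $16=3\tau(4)$.

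For (12), take $(g_0,\dots,g_m)=(1,1)$ if $g=2$, $(1,1,1,1)$ if $g=4$, and $(1,g-2,1)$ otherwise. The left side of (12) is then $2$, $16$ and $4g-5$, respectively. ∎

## Appendix C: Proofs of Lemmas 3, 4 and 5

### A. Proof of Lemma 3

Let $v=(k,j)$ and $v'=(k',j')$, and consider the tuples of size $v+v'$ that have a subtuple of size $v$. The two subspaces depend on $kk'+jj'$ parameters and impose $nkj'$ independent linear conditions. Hence these tuples form a null set when $\chi(v,v')>0$. We discard all such null sets.

For part 1, the size of $M$ has $\theta=\varphi(k,l)>0$, and the size of $N$ has $\theta<0$. Suppose that a nonzero homomorphism has an image of size $w$.

- If $\theta(w)\le0$, its kernel has a size $v$ with $\theta(v)>0$. Lemma 1 gives $\chi(v,w)>0$, so $M$ was discarded.
- If $\theta(w)>0$, then $N$ has size $w+v'$ with $\theta(v')<0$. Lemma 1 gives $\chi(w,v')>0$, so $N$ was discarded.

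For part 2, $g\ge2$ implies $\Delta>0$. By Lemma 1, almost every tuple of size $g_x(p_0,q_0)$ is stable. A nonzero homomorphism between stable tuples is an isomorphism. Indeed, a nonzero kernel would give an image with $\theta>0$, which is impossible. So the kernel is zero, and the image has $\theta=0$ and is the whole tuple.

An isomorphism class of size $(k,j)=g_x(p_0,q_0)$ has dimension at most $k^2+j^2<nkj$. We can therefore choose the $M^x$ stable and pairwise nonisomorphic. By Theorem 1 we can also choose them regular. Using the likelihood equations for each block and then a scalar multiple, we replace each $M^x$ by an isomorphic tuple so that $M$ is balanced.

Finally, let $(S,T)\in\operatorname{Hom}(M^x,M^x)$ be Hermitian, and let $h$ be an eigenvalue of $S$. Then $(S-hI,T-hI)$ is a homomorphism that is not an isomorphism, so it is zero. ∎

### B. Proof of Lemma 4

For strictly block upper triangular $S,T$ and $Y\in\mathcal S$, put
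$$\Phi(S,T,Y)=(I+S)\,Y\,(I-T).$$
The differential of $\Phi$ at $(0,0,M)$ is $(S,T,Y)\mapsto SM-MT+Y$. It is bijective, by the hypothesis and the definition of $\mathcal S$.

Choose small bounded neighborhoods $\mathcal V$ of $(0,0)$ and $\mathcal U$ of $M$. Then $\Phi$ is a diffeomorphism on $\mathcal V\times\mathcal U$ with Jacobian bounded below, and the Gaussian density is bounded below on its image. So $\Phi(\mathcal V\times\mathcal E)$ has probability at least $c\operatorname{vol}_{\mathcal S}(\mathcal E)$. Almost every point $\Phi(S,T,Y)$ of this set is regular. At such a point, (2) shows that $Y$ is regular and that $\Lambda(\Phi(S,T,Y))>c\Lambda(Y)$. ∎

### C. Proof of Lemma 5

Let $\hat\Theta(Y)=A\otimes B$. For part 1, write $Y=Y'+E$, where $Y'$ has a zero $k\times l$ block and $\|E\|\le\varepsilon$. In suitable orthonormal bases, the upper left $k\times l$ block of $A^{1/2}Y'B^{1/2}$ is zero. Apply (4) to the balanced tuple $W=A^{1/2}YB^{1/2}$ in these bases. This gives
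$$1\le\|W_{\le k,\le l}\|^2\le\|A^{1/2}EB^{1/2}\|^2\le\Lambda_\Theta\,\varepsilon^2.$$

For part 2, (3) gives $nqA^{-1}=\sum_tY_tBY_t^*\succeq\kappa\lambda_{\min}(B)I$. Hence $\lambda_{\max}(A)\lambda_{\min}(B)\le nq/\kappa$. Similarly $\lambda_{\min}(A)\lambda_{\max}(B)\le np/\kappa$. The product of the two left sides is $\Lambda_\Theta/\Lambda_\Sigma$. ∎

## Appendix D: Proof of Lemma 6

*Step 1: Reduction to a balanced $M'$.* For a tuple $N$ near $M^x$, consider the function $(H,K)\mapsto\|e^HNe^K\|^2$ on pairs of traceless Hermitian matrices. For $N=M^x$ it has a critical point at zero. Its Hessian there is $4\|HM^x+M^xK\|^2$, which is positive definite by Lemma 3.

By the implicit function theorem, for $N$ near $M^x$ there is a local minimum near zero that depends continuously on $N$. At this minimum $e^HNe^K$ satisfies the equations (3), with identity matrices of its own size, up to a scalar factor close to 1.

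Thus $M'$ can be balanced by block diagonal matrices that tend to the identity as $M'\to M$. They change $E$ by an arbitrarily small amount, and by (2) they change $\hat\Theta(G)$ by bounded factors. After decreasing $\eta$, it therefore suffices to prove the lemma for balanced $M'$.

*Step 2: Derivatives along a ray.* Let $(H,K)$ be a pair of traceless Hermitian matrices of sizes $p$ and $q$, with total Frobenius norm 1. Define the self-adjoint operator $LY=HY+YK$, which has norm at most 2.

Decompose $(H,K)$ orthogonally, and write $L=L_0+L_1$ accordingly. The first component lies in the subspace of pairs
$$\big(\operatorname{diag}(h_xI),\,-\operatorname{diag}(h_xI)\big),\qquad\sum_xg_xh_x=0.$$
Let $\omega$ be the norm of the second component. We use four facts.

- Since $(L_0Y)^{xy}=(h_x-h_y)Y^{xy}$, we have $L_0M'=0$.
- By Lemma 3, $HM+MK=0$ only on the subspace above. Hence $\|L_1M\|\ge c\,\omega$.
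- Both $F$ and $L_0F$ have their nonzero blocks in the spaces $\mathcal N^{xy}$, so both are orthogonal to $L_1M$.
- We have $\langle F,L_0F\rangle=0$ and $\|L_0F\|^2=2\sum_x(h_x-h_{x+1})^2\ge c(1-\omega^2)$.

Since $M'$ is balanced and $H,K$ are traceless, $\langle M',LM'\rangle=0$. Therefore
$$\begin{aligned}|\langle G,LG\rangle|&\le2\varepsilon|\langle E,L_1M'\rangle|+\varepsilon^2|\langle E,LE\rangle|\\&\le C\varepsilon\eta\omega+C\varepsilon^2(\eta+\omega)\ \le\ C\eta(\omega^2+\varepsilon^2).\end{aligned}$$
On the other hand,
$$LG=L_1M+\varepsilon L_0F+O(\eta\omega+\eta\varepsilon),$$
and the first two terms are orthogonal. For small $\eta$ this gives $\|LG\|^2\ge c(\omega^2+\varepsilon^2)$. Decreasing $\eta$ once more, we obtain for every $(H,K)$
$$LG\ne0,\qquad|\langle G,LG\rangle|\le\tfrac14\|LG\|^2.\tag{22}$$

*Step 3: Location of the MLE.* Write $\hat\Theta(G)=\lambda\,e^{2sH}\otimes e^{2sK}$ with $\lambda>0$, $s\ge0$ and $(H,K)$ as in Step 2. By (1), $s$ minimizes $f(y)=\|e^{yL}G\|^2$, and $\lambda=npq/f(s)$.

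For $y\ge0$ we have $f''(y)=4\|e^{yL}LG\|^2\ge4e^{-4y}\|LG\|^2$. Together with (22), this gives for $y\ge1$
$$f'(y)\ge2\langle G,LG\rangle+(1-e^{-4})\|LG\|^2>0.$$
Hence $s<1$. Since $\|G\|$ is close to $\|M\|$, the value $f(s)$ lies between two positive constants. So does $\lambda$, and the lemma follows. ∎

## Appendix E: Proofs of Theorem 5 and Corollary 2

The recurrence preserves the identity $d_{i-1}d_{i+1}-d_i^2=\Delta$. Let $J\ge1$ be the first index with $d_J=0$ or $d_{J+1}\ge d_J$. Since $\Delta\ge-1$, the sequence cannot become negative before it reaches zero. Thus $J$ exists and $d_0\ge d_1>\dots>d_J\ge0$.

If $d_J=0$, the identity gives $\Delta=-1$ and $d_{J-1}=1$. If $d_J\ge1$, it gives $\Delta\ge0$, hence $\Delta>0$, and the sequence is nondecreasing from $d_J$ on because $n\ge2$. In both cases $d_J=d_{\min}$. Also $J=1$ exactly when $r\ge p$.

For $1\le i\le J$ with $d_i\ge1$, consider the array with dimensions $(d_i,d_{i-1})$. Let $c_i$ be the minimum of its function $Q$ over all lattice points with $\varphi>0$, including those on the sides of the rectangle. This minimum is unchanged when the two dimensions are interchanged. Let $w_i$ be the minimum of (18) over $1\le k<d_i$, with $(q,p,r)$ replaced by $(d_{i-1},d_i,d_{i+1})$.

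Formula (18) is invariant under exchanging $q$ with $r$ and $k$ with $p-k$. It equals $r+1$ at $k=p$. Hence
$$c_i=\min\{w_i,d_{i+1}+1\},\qquad c_{i+1}=\min\{w_i,d_{i-1}+1\},\tag{23}$$
the second identity holding whenever $c_{i+1}$ is defined. If $d_J\ge1$, both neighbors of $d_J$ are at least $d_J$. Each term in $w_J$ is then at least $(d_J-k+1)(k+1)-k(d_J-k)$, so
$$w_J\ge d_J+1,\qquad\text{and }w_J=\infty\text{ if }d_J=1.\tag{24}$$

### A. Proof of Theorem 5

We have $\gamma_\Theta=\min\{c_1,\gamma_2\}$.

Let $J=1$. Then $c_1\ge p+1$ by (23) and (24). Suppose also that $g\ge2$. The number $\Delta/g^2=q_0(r/g)-p_0^2$ is positive, and the integers $q_0$ and $r/g$ are at least $p_0$. So $\Delta/g^2\ge p_0$. Since $\tau(g)\ge g$, we get $\gamma_2\ge p$.

Let $J\ge2$. By (23), $c_i=\min\{c_{i+1},d_{i+1}+1\}$ whenever $c_{i+1}$ is defined. If $d_J\ge1$, then $c_J\ge d_J+1$ by (24), so $c_{J-1}=d_J+1$. If $d_J=0$, then $w_{J-1}=\infty$, and again $c_{J-1}=d_J+1$. By downward induction,
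$$c_i=d_{\min}+1\qquad(1\le i<J).\tag{25}$$
The case $i=1$ completes the proof. ∎

### B. Proof of Corollary 2

By Corollary 1, a mean fails to exist exactly when the index is at most $2/\beta$. We always have $\gamma_2\ge2$, with equality exactly when $(g,\Delta)=(2,4)$.

If $J=1$, then $\gamma_1\ge c_1\ge3$ and all the $d_i$ are at least 2. Parts 1 and 2 follow in this case.

If $J\ge2$, part 1 follows from (25). In this case $p<q$, so $\gamma_1=w_1$. By (23), $\gamma_1\le2$ exactly when $c_2\le2$. For $J\ge3$, (25) gives $c_2=d_J+1$. For $J=2$, we have $c_2=\min\{w_2,d_3+1\}$ with $w_2\ge3$, and $d_3$ is the least term with index at least 3. This proves part 2.

If $\Delta>0$, then $d_{\min}\ge1$, and Theorem 5 gives $\gamma_\Sigma\ge\gamma_\Theta\ge2$. If $\Delta=-1$, then $d_J=0$, and $J\ge3$ because $r\ge1$. Then $c_2=1$ by (25), so $\gamma_1=1$ by (23). This proves part 3.

Under the hypothesis of part 4, condition (5) holds for $n-1$. So $(n-1)p-q\ge1$, which gives $r>p$ and $J=1$. If $g=2$, then $\Delta-pq>0$, and hence $\Delta>4$. Both indices therefore exceed 2. ∎

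## References

[1] P. Dutilleul, "The MLE algorithm for the matrix normal distribution," *J. Stat. Comput. Simul.*, vol. 64, 1999.

[2] K. Werner, M. Jansson, and P. Stoica, "On estimation of covariance matrices with Kronecker product structure," *IEEE Trans. Signal Process.*, vol. 56, 2008.

[3] B. Roś, F. Bijma, J. C. de Munck, and M. C. M. de Gunst, "Existence and uniqueness of the maximum likelihood estimator for models with a Kronecker product covariance structure," arXiv:1410.2118.

[4] I. Soloveychik and D. Trushin, "Gaussian and robust Kronecker product covariance estimation: Existence and uniqueness," arXiv:1512.00336.

[5] M. Drton, S. Kuriki, and P. Hoff, "Existence and uniqueness of the Kronecker covariance MLE," *Ann. Statist.*, vol. 49, 2021.

[6] C. Améndola, K. Kohn, P. Reichenbach, and A. Seigal, "Invariant theory and scaling algorithms for maximum likelihood estimation," *SIAM J. Appl. Algebra Geom.*, vol. 5, 2021.

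[7] H. Derksen and V. Makam, "Maximum likelihood estimation for matrix normal models via quiver representations," *SIAM J. Appl. Algebra Geom.*, vol. 5, 2021; arXiv:2007.10206.

[8] A. McCormack and P. Hoff, "Information geometry and asymptotics for Kronecker covariances," arXiv:2308.02260.

[9] C. Franks, R. Oliveira, A. Ramachandran, and M. Walter, "Near optimal sample complexity for matrix and tensor normal models via geodesic convexity," arXiv:2110.07583.

[10] H. He and G. Cheng, "Tensor-normal maximum likelihood estimation at the operator-norm sample threshold," arXiv:2608.10488.

[11] M. Drton, A. Grosdos, and A. McCormack, "Rational maximum likelihood estimators of Kronecker covariance matrices," arXiv:2401.08280.

[12] D. Gerard and P. Hoff, "Equivariant minimax dominators of the MLE in the array normal model," arXiv:1408.0424.

[13] D. von Rosen, "Moments for the inverted Wishart distribution," *Scand. J. Statist.*, vol. 15, 1988.

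[14] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[15] A. Schofield, "General representations of quivers," *Proc. London Math. Soc.*, vol. 65, 1992.

[16] A. D. King, "Moduli of representations of finite dimensional algebras," *Quart. J. Math.*, vol. 45, 1994.

[17] M. Reineke and S. Schröer, "Brauer groups for quiver moduli," *Algebr. Geom.*, vol. 4, 2017.

[18] G. Kempf and L. Ness, "The length of vectors in representation spaces," in *Algebraic Geometry*, Lecture Notes in Math., vol. 732. Springer, 1979.

[19] D. Luna, "Slices étales," *Mém. Soc. Math. France*, vol. 33, 1973.

[20] H. Derksen, V. Makam, and M. Walter, "Maximum likelihood estimation for tensor normal models via castling transforms," *Forum Math. Sigma*, vol. 10, 2022.
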